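\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\tH}{\widetilde H}

\begin{document}
\title[The $3^d$ bound for unconditional lattices]
{Homology spheres and the $3^d$ bound for Cohen--Macaulay unconditional lattices}
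\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanyal proved the lattice version of Kalai's $3^d$ conjecture for unconditional
Gorenstein* lattices and asked whether the Cohen--Macaulay property is enough.
We show that it is not. There is a constant $c<3$ such that, for all large $d$,
some unconditional lattice of rank $d+1$ has at most $c^d$ elements and is
Cohen--Macaulay over every field of characteristic different from $2$.

We also answer Sanyal's question on supports in the negative, over every field
and for every $d\ge4$. Both answers become positive if the mirrors of the
reflections separate the lattice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

We recall Kalai's conjecture (\S\ref{in:classical}), state Sanyal's two
questions with their answers (\S\ref{in:results}), and outline the main
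construction (\S\ref{in:idea}).

\subsection{The classical picture: the $3^d$ conjecture}\label{in:classical}

Kalai~\cite{Ka} conjectured that a centrally symmetric $d$-polytope has at least
$3^d$ nonempty faces. Thus its face lattice should have at least $3^d+1$
elements. Two known cases are relevant here.
\begin{itemize}
\item \emph{Simplicial polytopes.} By Stanley~\cite{St}, the bound holds even
for Cohen--Macaulay simplicial complexes with a free involution.
\item \emph{Unconditional polytopes}, that is, polytopes invariant under all
coordinate reflections. This case is due to Chambers and Portnoy~\cite{CP} and
to Sanyal and Winter~\cite{SW}.
\end{itemize}
Sanyal~\cite{Sa} recently extended the second case from polytopes to lattices.

\subsection{Unconditional lattices and the main results}\label{in:results}

\begin{definition}[{\cite[Definition 1.3]{Sa}}]
A finite graded lattice $L$ of rank $d+1$ is \emph{unconditional} if it carries
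commuting involutive automorphisms $s_1,\dots,s_d$ such that
\begin{itemize}
\item for each $I\subset[d]$, the lattice $L_I$ of elements fixed by all $s_i$,
$i\in I$, is graded of rank $d+1-|I|$;
\item the stabilizer in $(\bZ/2)^d$ of each element is generated by some of the
$s_i$.
\end{itemize}
The \emph{support} of $x\in L$ is $\{i\colon s_ix\ne x\}$.
\end{definition}

An element with support $J$ has an orbit of size $2^{|J|}$. Hence
$|L|\ge3^d+1$ whenever all nonempty subsets of $[d]$ are supports. Sanyal proves
that this happens if $L$ is Gorenstein*, and also if all the $L_I$ are
Cohen--Macaulay. He then asks what remains true if only $L$ itself is
Cohen--Macaulay over some field.
\begin{itemize}
\item \cite[Question 7.1]{Sa}: is $|L|\ge3^d+1$?
\item \cite[Question 7.2]{Sa}: is every nonempty subset of $[d]$ a support?
\end{itemize}
He shows that both answers are positive for $d\le3$, and that subsets of size
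one or two are supports in every unconditional lattice. Our main result says
that the first bound fails by an exponential factor.

\begin{theoremA}[Corollary~\ref{cor:main}]\label{A}
There is $c<3$ such that for every sufficiently large $d$ there is an
unconditional lattice of rank $d+1$ which has at most $c^d$ elements and is
Cohen--Macaulay over every field of characteristic different from $2$.
\end{theoremA}

The second question has a negative answer already for $d=4$, in every
characteristic.

\begin{theoremA}[Theorem~\ref{thm:supp}]\label{B}
Let $J\subset[d]$ with $3\le|J|\le d-1$. There is an unconditional lattice of
rank $d+1$, Cohen--Macaulay over every field, in which $J$ is not a support.
\end{theoremA}

We say that $L$ has \emph{separating mirrors} if, for each $i$, the elements
moved by $s_i$ can be given signs so that comparable elements have the same sign
and $s_i$ reverses the signs. For an unconditional polytope, the sign records the
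side of the $i$-th coordinate hyperplane on which a face lies.

\begin{theoremA}[Theorem~\ref{thm:sep}]\label{C}
Both questions have a positive answer for lattices with separating mirrors.
\end{theoremA}

We give no numerical value for $c$. We also do not decide whether $|L|\ge3^d+1$
holds under the stronger assumption that $L$ is Cohen--Macaulay in
characteristic $2$.

\subsection{Ingredients of the construction}\label{in:idea}

The lattice of Theorem~\ref{A} is cut out of a product of small posets. There are
four ingredients.

The saving comes from a poset $Q$ with five elements and two reflections. It
replaces the poset of nine nonempty faces of a square.

This replacement creates homology in low degrees. We remove it with a complex
that is highly acyclic away from the prime $2$ and still maps equivariantly to a
small free $(\bZ/2)^m$-complex. Such a complex exists because $(\bZ/2)^m$ acts
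freely on a complex with the $\bZ[\frac12]$-homology of $S^3$. Free actions of
finite groups on rational homology spheres are well known; see Cooper and
Long~\cite{CL} for the case of $3$-manifolds.

We have no control over the size of that complex. We therefore replace each of
its vertices by a cross-polytope of large dimension $q$, in the manner of the
simplicial wedge construction~\cite{BBCG}. Each vertex then brings $q$ new
reflections and multiplies the number of elements by at most $3^q+1$, which is
almost the factor $3^q$ that the bound allows.

Finally, a truncated product with a chain makes the upper intervals
Cohen--Macaulay. This is a weighted relative of the Rees product of Bj\"orner
and Welker~\cite{BW}.

\subsection{Structure of the paper, notation}

\S\ref{s:rec} recalls poset homology. \S\ref{s:tiles} introduces tiles, which
let us check the Cohen--Macaulay property and the rank conditions together.
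\S\ref{s:cover} constructs the acyclic complex. Theorem~\ref{A} is proved in
\S\ref{s:main}, and Theorems~\ref{B} and~\ref{C} in \S\ref{s:supp}. An index of
notation follows \S\ref{s:supp}.

All posets are finite. Homology has coefficients in a field $\Bbbk$ unless other
coefficients are shown. In \S\ref{s:cover} and \S\ref{s:main} we assume
$\operatorname{char}\Bbbk\neq2$. No construction depends on $\Bbbk$.

\section{Recollection of Posets and Their Local Homology}\label{s:rec}

\subsection{Poset terminology}

We refer to~\cite{Bj} for background. An \emph{ideal} is a subset closed under
going down. A subset $S$ is \emph{convex} if $p\le p'\le p''$ and $p,p''\in S$
imply $p'\in S$. A poset is \emph{ranked} if it has a function $\rk$ that
vanishes on minimal elements and increases by one along covers. It
\emph{has meets} if any two elements with a common lower bound have a greatest
one. Adjoining a new $\hat0$ and $\hat1$ to a poset with meets gives a lattice.

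The homology of a poset $P$ is that of its order complex $\Delta(P)$. A graded
lattice is \emph{Cohen--Macaulay} over $\Bbbk$ if, for all $x<y$, the reduced
homology of the open interval $(x,y)$ vanishes outside degree $\rk y-\rk x-2$.

\begin{fact}[\cite{Bj}]\label{f:basic}
\begin{enumerate}[label=(\roman*)]
\item There is a natural homeomorphism
$|\Delta(P\times P')|\cong|\Delta(P)|\times|\Delta(P')|$.
\item If $f\colon P\to P$ is monotone and $f(p)\le p$ for all $p$, then $P$ and
$f(P)$ are homotopy equivalent.
\end{enumerate}
\end{fact}

A \emph{stratification} of a poset is a partition whose parts can be ordered so
that every initial union is an ideal. Strata are convex. A product of
stratifications is a stratification, with the lexicographic order.

\subsection{Local homology}

Let $P=P_1\times\dots\times P_l$ be a product of ranked posets. A
\emph{base point} is a tuple $x=(x_1,\dots,x_l)$ with $x_i\in P_i\cup\{*\}$. Put
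$\rk x=\sum_{x_i\ne*}\rk x_i$. Let $P_x$ be the set of $p\in P$ with
$p_i\ge x_i$ whenever $x_i\neq *$. Let $P'_x\subset P_x$ consist of the elements
for which one of these inequalities is strict.

\begin{definition}\label{d:local}
Let $S\subset P$ be convex and let $K$ be the ideal generated by $S$, so that
$K'=K\setminus S$ is also an ideal. Put
\[
H^x_i(S)=H_{i-\rk x}\bigl(\Delta(K\cap P_x),\
\Delta(K'\cap P_x)\cup\Delta(K\cap P'_x)\bigr).
\]
\end{definition}

The relative chain complex has as a basis the chains $p_0<\dots<p_k$ such that
$p_k\in S$ and $p_0$ agrees with $x$ in all coordinates different from $*$. If
all coordinates of $x$ are $*$, we write $H^*(S)$; this is the ordinary homology
of the pair $(K,K')$. For an ideal $K$ and elements $x\in K$, $p>x$ we have
\begin{equation}\label{e:links}
H^x_i(K)=\tH_{i-\rk x-1}(K_{>x}),\qquad
H^x_i(\{p\})=\tH_{i-\rk x-2}\bigl((x,p)\bigr).
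\end{equation}

\begin{lemma}\label{l:basic}
\begin{enumerate}[label=(\roman*)]
\item If $S'$ is an ideal of the convex set $S$, there is a long exact sequence
\[
\cdots\to H^x_i(S')\to H^x_i(S)\to H^x_i(S\setminus S')\to H^x_{i-1}(S')\to\cdots.
\]
In particular, $H_i^x(S)=0$ if $H^x_i$ vanishes on all strata of a
stratification of $S$.
\item $H^{(x,y)}(S\times S')\cong H^x(S)\otimes H^y(S')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), sort the basis chains by their largest elements. For (ii), membership
of a chain in $K'$ is decided by its largest element, and membership in $P'_x$
by its smallest element. Hence Fact~\ref{f:basic}(i) identifies the pair
attached to $S\times S'$ with the product of the pairs attached to $S$ and $S'$.
Apply the K\"unneth formula.
\end{proof}

\section{Tiles in Posets with Reflections}\label{s:tiles}

\subsection{Tiles and thickening}

A \emph{poset with reflections} is a poset $P$ with meets, together with a
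family of commuting involutive automorphisms $s_i$, subject to two conditions.
Every stabilizer is generated by some of the $s_i$. For every set $I$ of indices,
including $I=\emptyset$, the subposet $P^I$ fixed by all $s_i$, $i\in I$, is
ranked. We denote its rank function by $\rk_I$.

A product of posets with reflections is again one: each reflection acts on its
own factor, and the functions $\rk_I$ add up.

\begin{definition}\label{d:tile}
An invariant convex subset $S\subset P$ is a \emph{tile of weight $k$} if
\begin{enumerate}[label=(T\arabic*)]
\item $H^x_i(S)=0$ for all $x\in P$ and all $i\ne k$;
\item for every $I$, all maximal elements of $S\cap P^I$ have $\rk_I=k-|I|$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:tiles}
A product of tiles is a tile, and the weights add. A convex set stratified by
tiles of weight $k$ is a tile of weight $k$.
\end{lemma}

\begin{proof}
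Condition (T1) follows from Lemma~\ref{l:basic}. For (T2), a maximal fixed
element of a product is maximal in each coordinate, and a maximal fixed element
of a union is maximal in its own stratum.
\end{proof}

\begin{example}\label{x:chain}
In the chain $[0,d]=\{0<1<\dots<d\}$, with no reflections, $[0,k]$ is a tile of
weight $k$. Moreover $H^*([1,k])=0$.
\end{example}

\begin{lemma}[Thickening]\label{l:thick}
Let $\Omega\subset P$ be an invariant ideal. Let $w\colon\Omega\to\bZ_{\ge0}$ be
a monotone function whose level sets $\Omega_k$ are tiles of weight $k$. Then
\[
\Th_d(\Omega)=\{(p,s)\in\Omega\times[0,d]\colon w(p)+s\le d\}
\]
is an ideal of $P\times[0,d]$ and a tile of weight $d$. For every base point $x$
of $P$ we have $H^{(x,*)}(\Th_d(\Omega))\cong H^x(\Omega_{\le d})$.
\end{lemma}

\begin{proof}
Since $w$ is monotone, $\Th_d(\Omega)$ is an ideal and is stratified by the sets
$\Omega_k\times[0,d-k]$, $k\le d$. These are tiles of weight $d$. The complement
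of the ideal $\Omega_{\le d}\times\{0\}$ is stratified by the sets
$\Omega_k\times[1,d-k]$, on which $H^{(x,*)}$ vanishes.
\end{proof}

\subsection{The building blocks}\label{s:blocks}

In the first four items, a complex stands for its poset of \emph{nonempty}
faces, ranked by dimension.

\begin{itemize}
\item $\Lambda=\{u_+,u_-,\lambda\}$ is a segment $\lambda$ with endpoints
$u_\pm$. Its reflection exchanges the endpoints.

\item $E=\{v_+,v_-,v_0,e_+,e_-\}$ is a segment subdivided at its midpoint $v_0$.
The edge $e_\pm$ joins $v_0$ to $v_\pm$. The reflection exchanges the signs.

\item $D$ is obtained from $\Lambda\times E$ by adding two maximal elements
$h_\pm$ of rank $2$, each covering only $(\lambda,v_0)$. It has two reflections,
$a$ from $\Lambda$ and $b$ from $E$. The elements $h_\pm$ are fixed by $a$ and
exchanged by $b$. We use the ideals
\[
Q=(\Lambda\times\{v_0\})\cup\{h_+,h_-\},\qquad
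\Phi_a=\{u_\pm\}\times E,\qquad \Phi_b=\Lambda\times\{v_\pm\}.
\]
Note that $|D|=17$ and $|Q|=5$. The poset $Q$ is contractible, because
$(\lambda,v_0)$ is comparable with all its elements.

\item $M$ is the simplicial join of $\Lambda$ with the boundary of an
octahedron. Its single reflection acts antipodally on both. Thus $M$ is a
$4$-ball whose only invariant face is $\lambda$. Its boundary $\partial M$ is
the boundary of the $4$-dimensional cross-polytope, with the antipodal action.

\item $O$ is the face lattice of the $q$-dimensional cross-polytope, $q\ge1$,
with its $q$ coordinate reflections. It \emph{includes} the empty face
$\varnothing$, of rank $0$, and the polytope itself, denoted $\top$, of rank
$q+1$. Put $\partial O=O\setminus\{\top\}$.
\end{itemize}

These are posets with reflections. For $D$ the fixed subposets are
$(\{\lambda\}\times E)\cup\{h_\pm\}$, $\Lambda\times\{v_0\}$ and
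$\{(\lambda,v_0)\}$. The fixed subposet $O^I$ is the face lattice of a
cross-polytope of dimension $q-|I|$.

Define the \emph{fine strata} and their weights $\omega$ by the following table,
in which $E^\circ=\{v_0,e_+,e_-\}$.
\begin{center}
\begin{tabular}{cll}
\toprule
poset & fine strata & weights $\omega$\\
\midrule
$M$ & the orbits & the dimension\\
$D$ & $\{u_\pm\}\times\{v_\pm\}$, $\{\lambda\}\times\{v_\pm\}$,
$\{u_\pm\}\times E^\circ$, $\{\lambda\}\times E^\circ$, $\{h_\pm\}$
& $0,1,1,2,2$\\
$O$ & $\partial O$, $\{\top\}$ & $q,\ q+1$\\
\bottomrule
\end{tabular}
\end{center}
We regard $\omega$ as a monotone function on elements. On products we use the
product strata and add the weights.

\begin{lemma}\label{l:blocks}
\begin{enumerate}[label=(\roman*)]
\item Every fine stratum $S$ is a tile of weight $\omega(S)$. For the fine
strata of $M$ and $D$, the homology $H^*(S)$ is also concentrated in degree
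$\omega(S)$.
\item $Q$ and $D\setminus Q$ are tiles of weight $2$, and $\Phi_a,\Phi_b$ are
tiles of weight $1$.
\item $H^*(D\setminus Q)=0$ and $H^*(M\setminus\Lambda)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In all cases (T2) is read off from the fixed subposets listed above. We check
the homology.

(i) Open intervals in the face lattice of a polytope are spheres. This handles
the strata of $M$ and $O$, the orbits in $\Lambda$, and $\{v_\pm\}$. For
$E^\circ$, every base point (including $*$) gives one-dimensional homology in
degree $1$. Lemma~\ref{l:basic}(ii) now handles the first four strata of $D$.
For $\{h_\pm\}$, the base points $h_\pm$ and $(\lambda,v_0)$ give homology in
degree $2$. The base points $(u_\pm,v_0)$ and $*$ give zero, because
$(\lambda,v_0)$ is a cone point. No other element lies below $h_\pm$.

(ii) The sets $\Lambda$, $E$ and $E\setminus\{v_0\}$ satisfy (T1) with $k=1$:
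the local homology is zero at the endpoints and lies in degree $1$ elsewhere.
This handles $\Phi_a$, $\Phi_b$ and
$D\setminus Q=\Lambda\times(E\setminus\{v_0\})$. The local homology of $Q$ lies
in degree $2$ at $(\lambda,v_0)$ and at $h_\pm$. It is zero at $x=(u_\pm,v_0)$,
since $Q_{>x}$ has a least element, and it is zero outside $Q$.

(iii) The pairs $(E,\{v_0\})$ and $(M,\Lambda)$ consist of contractible
complexes.
\end{proof}

For a tuple $y$ of elements of $O$ we write
\begin{equation}\label{e:T}
T(y)=\{j\colon y_j=\top\}.
\end{equation}

\section{Acyclic Complexes over a Small Free Complex}\label{s:cover}

Let $\Gamma=(\bZ/2)^m$ act on $M^m$. Consider the invariant ideals
\begin{equation}\label{e:VUB}
\begin{gathered}
V=\{z\in M^m\colon z_i\notin\{u_+,u_-\}\text{ for at most three }i\},\\
U=\Lambda^m\cup V,\qquad B=V\cap(\partial M)^m.
\end{gathered}
\end{equation}
The $\Gamma$-translates of a closed cell of $B$ are pairwise disjoint. Therefore
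$\Delta(B)\to\Delta(B/\Gamma)$ is a $\Gamma$-covering. Its base is the space of
points of $(\bR P^3)^m$ with at most three coordinates different from the base
point. In particular, the base contains the $3$-skeleton of the classifying
space $(\bR P^\infty)^m$ of $\Gamma$.

\subsection{Construction of the covering}

\begin{proposition}\label{p:cover}
For every $r$ there are a finite simplicial complex $\Sigma$ and a simplicial
map $f\colon\Sigma\to\Delta(B/\Gamma)$ such that the induced $\Gamma$-covering
$\widetilde\Sigma$ satisfies $\tH_i(\widetilde\Sigma;\bZ[\frac12])=0$ for
$i\le r$.
\end{proposition}

\begin{proof}
Put $R=\bZ[\frac12]$. The ring $R\Gamma$ is a product of copies of $R$, one for
each character of $\Gamma$.

Take a finite connected $2$-complex with fundamental group $\Gamma$. Let $e$ be
its Euler characteristic and $W'$ its universal cover. Each isotypic component
of the cellular complex $C_\bullet(W';R)$ is a complex of free $R$-modules with
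Euler characteristic $e$. Since $W'$ is simply connected, the components of
$H_2(W';R)$ are free of rank $e$ for nontrivial characters and of rank $e-1$ for
the trivial one.

Thus $H_2(W';R)$ has $e$ generators over $R\Gamma$. After multiplication by
powers of $2$ they lie in $H_2(W';\bZ)=\pi_2(W')$. Attach a free orbit of
$3$-cells along each. We obtain a finite simply connected free $\Gamma$-complex
$W$ with the $R$-homology of $S^3$, and $\Gamma$ acts trivially on this
homology.

By transfer, $H^3(W/\Gamma;R)\cong H^3(W;R)\cong R$. Choose an integral class on
$W/\Gamma$ that maps to a generator. As $\dim W=3$, Hopf's theorem realizes it
by a map $g\colon W/\Gamma\to S^3$. The composite $W\to S^3$ is an isomorphism
on $R$-homology.

Let $\overline F$ be the homotopy fibre of $g$. The covering $F\to\overline F$
induced by $W\to W/\Gamma$ is the homotopy fibre of $W\to S^3$. It is simply
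connected because $\pi_1(W)=\pi_2(S^3)=0$. By the Whitehead and Hurewicz
theorems modulo the class of finite $2$-groups~\cite{Se}, the homotopy groups and
the reduced integral homology groups of $F$ are finite $2$-groups. So $F$ is
$R$-acyclic.

All homotopy groups of $\overline F$ are finite. Hence there is an
$(r+1)$-connected map $\Sigma\to\overline F$ from a finite complex. Indeed, start
with a finite presentation of $\Gamma$ and attach cells dimension by dimension;
each relative homotopy group to be killed is finitely generated, by the Hurewicz
theorem for the universal covers. The induced covering $\widetilde\Sigma$ has the
homology of $F$ in degrees $\le r$.

Finally, by cellular approximation the classifying map of $W\to W/\Gamma$ may be
taken to land in the $3$-skeleton of $(\bR P^\infty)^m$. Take $\Sigma$ simplicial
and let $f$ be a simplicial approximation of
$\Sigma\to\overline F\to W/\Gamma\to\Delta(B/\Gamma)$.
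\end{proof}

\subsection{Encoding the covering by cross-polytopes}

Let $[\nu]$ be the vertex set of $\Sigma$. For a nonempty face $T\in\Sigma$, the
image $f(T)$ is a chain in $B/\Gamma$. Let $Z_T\subset B$ be the ideal generated
by the orbit $\min f(T)$. For the empty face put $Z_\emptyset=U$. Then
$T\subset T'$ implies $Z_T\supset Z_{T'}$, so
\begin{equation}\label{e:L}
\cL=\{(z,y)\in M^m\times O^\nu\colon T(y)\in\Sigma,\ z\in Z_{T(y)}\}
\end{equation}
is an invariant ideal.

From now on $o$ denotes the base point that equals $\varnothing$ in all
$O$-coordinates and $*$ in all other coordinates.

\begin{lemma}\label{l:ladder}
$H^o_i(\cL)=0$ for $i\le q\nu+r$.
\end{lemma}

\begin{proof}
Stratify $M$ by $\{u_\pm\}$, $\{\lambda\}$, $M\setminus\Lambda$. Then
$U\setminus\Lambda^m$ is a union of product strata, each with a factor
$M\setminus\Lambda$. By Lemma~\ref{l:blocks}(iii), $U$ is acyclic.

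For $T\ne\emptyset$, the ideal $Z_T$ is a disjoint union of closed cells. They
correspond to the lifts of the chain $f(T)$ to $B$, that is, to the simplices of
$\widetilde\Sigma$ over $T$. Under this correspondence the inclusions between
the $Z_T$ give the face maps of $\widetilde\Sigma$.

Filter $\cL$ by $|T(y)|$. By Lemma~\ref{l:basic}(ii), the piece with $T(y)=T$
has homology $H_0(Z_T)$, placed in degree $q\nu+|T|$. The connecting map
$H^\varnothing_{q+1}(\{\top\})\to H^\varnothing_q(\partial O)$ is an isomorphism
of one-dimensional spaces. By naturality, the first differential of the spectral
sequence is therefore the alternating sum of the maps
$H_0(Z_T)\to H_0(Z_{T\setminus j})$. So the first page is the augmented chain
complex of $\widetilde\Sigma$, and
$H^o_{q\nu+i}(\cL)\cong\tH_{i-1}(\widetilde\Sigma)$. Now apply
Proposition~\ref{p:cover}.
\end{proof}

\section{Unconditional Lattices with Fewer than $3^d$ Elements}\label{s:main}

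\subsection{The construction}\label{s:constr}

Fix $n\ge7$ and put $m=2n$, $r=2m+2n$. Choose $\Sigma$ as in
Proposition~\ref{p:cover} and put $N=2\nu+r$. Only then choose $q$, so large that
\begin{equation}\label{e:q}
(1+3^{-q})^N\le2 .
\end{equation}
The product $P=M^{2m}\times D^n\times O^N$ has $d=r+qN$ reflections. We define an
ideal of $P$ by means of four invariant ideals in subproducts.

\begin{itemize}
\item $\cY\subset\cL\times\cL\times O^{2m}$ consists of the triples
$(\ell,\ell',y)$ such that either $T(y)=\emptyset$, or $T(y)=\{i\}$ and the
$i$-th of the $2m$ $M$-coordinates of $(\ell,\ell')$ is $u_+$ or $u_-$.

\item $\cY_0\subset\cY$ consists of the triples in which the $M^m$-component of
$\ell$ or of $\ell'$ lies in $V$.

\item $\cG\subset D^n\times O^{2n}$ has its $O$-coordinates labelled
$a_1,b_1,\dots,a_n,b_n$. It consists of the pairs $(g,y)$ such that either
$T(y)=\emptyset$, or $T(y)=\{a_j\}$ and $g_j\in\Phi_a$, or $T(y)=\{b_j\}$ and
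$g_j\in\Phi_b$.

\item $\cG_0\subset\cG$ consists of the pairs for which there is a $j$ with
$T(y)\subset\{a_j,b_j\}$ and $g_l\in Q$ for all $l\ne j$.
\end{itemize}

Put $\gamma=2n+2nq$. Since $\omega\le2$ on $D$ and $\omega\le1$ on
$\Phi_a\cup\Phi_b$, we have $\omega\le\gamma$ on $\cG$. Define
\begin{equation}\label{e:Omega}
\Omega=(\cY\times\cG_0)\cup(\cY_0\times\cG),\qquad
w(\eta,\xi)=
\begin{cases}
\omega(\eta)+\omega(\xi),&\eta\in\cY_0,\\
\omega(\eta)+\gamma,&\eta\notin\cY_0.
\end{cases}
\end{equation}
Then $\Omega$ is an invariant ideal of $P$ and $w$ is monotone.

Call an element of $\Omega$ \emph{plain} if no $O$-coordinate of $\ell$ or
$\ell'$ equals $\top$. Because $Z_T\subset V$ for $T\ne\emptyset$, all elements
with $\eta\notin\cY_0$ are plain. Cells of $V$ have dimension at most $12<m$. So
cells of $U$ have dimension at most $m$, and at most $m-1$ if some coordinate is
$u_\pm$. It follows that
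\begin{equation}\label{e:plain}
w\le d\ \text{ on plain elements}.
\end{equation}

\begin{lemma}\label{l:levels}
The level set $\Omega_k$ of $w$ is a tile of weight $k$.
\end{lemma}

\begin{proof}
We first show that $\cG_0$ is a tile of weight $\gamma$. Stratify it by $T(y)$.
For $T(y)=\emptyset$, split the $D^n$-component into $Q^n$ and the sets
$Q^{j-1}\times(D\setminus Q)\times Q^{n-j}$. For $T(y)=\{a_j\}$ this component is
$Q^{j-1}\times\Phi_a\times Q^{n-j}$, and similarly for $b_j$. By
Lemmas~\ref{l:tiles} and~\ref{l:blocks}, all the resulting strata are tiles of
weight $\gamma$.

Now $\Omega_k$ is stratified by the two sets
\[
\{p\in\cY_0\times\cG\colon\omega(p)=k\},\qquad
\{\eta\in\cY\setminus\cY_0\colon\omega(\eta)=k-\gamma\}\times\cG_0 .
\]
The sets $\cY$, $\cY_0$ and $\cG$ are unions of fine strata. So both displayed
sets are tiles of weight $k$, by the same two lemmas.
\end{proof}

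By Lemma~\ref{l:thick}, $\Theta=\Th_d(\Omega)$ is an ideal of $P\times[0,d]$ and
a tile of weight $d$.

\begin{definition}\label{d:L}
Let $X\subset\Theta$ be the set of elements with at least one $O$-coordinate
different from $\varnothing$. Put $L=X\cup\{\hat0,\hat1\}$.
\end{definition}

The set $X$ is closed under going up in the ideal $\Theta$. Hence $X$ has meets
and $L$ is a lattice.

\subsection{The fixed lattices}

\begin{proposition}\label{p:uncond}
$L$ is an unconditional lattice of rank $d+1$.
\end{proposition}

\begin{proof}
The condition on stabilizers is inherited from $P\times[0,d]$. Fix
$I\subset[d]$. The fixed set $X^I$ is convex in the ranked poset
$P^I\times[0,d]$. Its minimal elements have $\rk_I=1$, since they are atoms in one
$O$-coordinate and minimal in all other coordinates. Its maximal elements are
maximal in $\Theta^I$, so they have $\rk_I=d-|I|$ by (T2). Hence $X^{[d]}$ is
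empty, and $L_I$ is graded of rank $d+1-|I|$ whenever $X^I$ is nonempty.

It remains to find, for each reflection, an element of $X$ moved by that
reflection alone. Start from the element of $\Theta$ with all $M$-coordinates
$\lambda$, all $D$-coordinates $(\lambda,v_0)$, all $O$-coordinates
$\varnothing$ and last coordinate $0$. Change it as follows.
\begin{itemize}
\item For a reflection of a factor $O$, put in that factor a vertex which it
moves.
\item For the reflection of the $i$-th factor $M$, put $u_+$ there and $\top$ in
the $i$-th coordinate of $O^{2m}$.
\item For the reflection $a$ (resp.\ $b$) of the $j$-th factor $D$, put
$(u_+,v_0)$ (resp.\ $(\lambda,v_+)$) there and $\top$ in the coordinate $a_j$
(resp.\ $b_j$).
\end{itemize}
These changes give plain elements of $\cY\times\cG_0$, which lie in $X$
by~\eqref{e:plain}.
\end{proof}

\subsection{The Cohen--Macaulay property}

Let $A\subset D^n$ be the set of tuples with at most one coordinate outside $Q$.
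The projection of $\Omega$ to $M^{2m}\times D^n$ is
\begin{equation}\label{e:Z}
Z=(U\times U\times A)\ \cup\ \bigl((V\times U\cup U\times V)\times D^n\bigr).
\end{equation}

\begin{lemma}\label{l:global}
$\tH_i(X)=0$ for $i<d-1$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\Theta$ is acyclic.} Replace all $O$-coordinates by $\varnothing$
and the last coordinate by $0$. This map is monotone and decreasing, and
by~\eqref{e:plain} its image is a copy of $Z$. Stratify $M$ by $\{u_\pm\}$,
$\{\lambda\}$, $M\setminus\Lambda$, and $D$ by $Q$, $D\setminus Q$. The
complement in $Z$ of the contractible ideal $\Lambda^{2m}\times Q^n$ is a union
of product strata, each with a factor $M\setminus\Lambda$ or $D\setminus Q$. By
Lemma~\ref{l:blocks}(iii) and Fact~\ref{f:basic}(ii), $Z$ and $\Theta$ are
acyclic.

\emph{Step 2: $H^o_i(\cY\times\cG_0)=0$ for $i\le d$.} Stratify by the set $T(y)$
of the component $y\in O^{2m}$. This set has at most one element, so it restricts
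at most one of $\ell,\ell'$. Each stratum therefore has the form $\cL\times S$,
where $S$ involves the remaining $N-\nu$ factors $O$.

The set $S$ is stratified by products in which each of these factors contributes
$\partial O$ or $\{\top\}$. Hence $H^o_i(S)=0$ for $i<q(N-\nu)$. By
Lemma~\ref{l:ladder}, $H^o_i(\cL\times S)=0$ for $i\le q\nu+r+q(N-\nu)=d$.

\emph{Step 3: $H^o_i(\Omega)=0$ for $i\le d$.} The complement of
$\cY\times\cG_0$ in $\Omega$ is $\cY_0\times(\cG\setminus\cG_0)$. Stratify
$\cG\setminus\cG_0$ by $T(y)$, and then split each factor $D$ not restricted by
$T(y)$ into $Q$ and $D\setminus Q$. Every resulting stratum is a product with a
factor $D\setminus Q$. Thus $H^o(\cG\setminus\cG_0)=0$, and the claim follows
from Step~2.

\emph{Step 4: truncation.} By~\eqref{e:plain}, the set $\Omega_{>d}$ lies in
$\cY_0\times\cG$. So it is a union of fine strata of weight greater than $d$. By
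Lemma~\ref{l:blocks}(i), $H^o_i(\Omega_{>d})=0$ for $i\le d$. The exact sequence
\[
H^o_{i+1}(\Omega_{>d})\to H^o_i(\Omega_{\le d})\to H^o_i(\Omega)
\]
gives $H^o_i(\Omega_{\le d})=0$ for $i<d$. Finally, Step~1,
Definition~\ref{d:local} and Lemma~\ref{l:thick} give
\[
\tH_{i-1}(X)\cong H_i(\Theta,X)=H^o_i(\Theta)\cong H^o_i(\Omega_{\le d}).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:CM}
$L$ is Cohen--Macaulay over $\Bbbk$.
\end{proposition}

\begin{proof}
The rank of $p\in X$ in $L$ equals its rank in $P\times[0,d]$. The interval
$(\hat0,\hat1)=X$ is covered by Lemma~\ref{l:global}. For $x\in X$ we have
$(x,\hat1)=\Theta_{>x}$, which is covered by (T1) and~\eqref{e:links}.

For $x<p$ in $X$, the interval $[x,p]$ is a product of face lattices of polytopes
and of chains. Lemma~\ref{l:basic}(ii) shows that $H^x(\{p\})$ is concentrated in
degree $\rk p$, as~\eqref{e:links} requires.

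For $p=(z,g,y,s)\in X$, the poset $(\hat0,p]$ is the product of the posets
\[
M_{\le z_i},\qquad D_{\le g_j},\qquad
(O^N)_{\le y}\setminus\{(\varnothing,\dots,\varnothing)\},\qquad [0,s].
\]
The third is the poset of nonempty faces of a join of polytopes. Each factor is
thus either the poset of nonempty faces of a polytope, or has a maximum covering
a single element. In both cases the homology of the factor relative to the
complement of its maximum vanishes outside the top degree. By
Lemma~\ref{l:basic}(ii) the same holds for the pair
$\bigl((\hat0,p],(\hat0,p)\bigr)$. So the reduced homology of $(\hat0,p)$ is
concentrated in degree $\rk p-2$.
\end{proof}

\subsection{Counting the elements}

\begin{theorem}\label{thm:count}
For the lattices of Definition~\ref{d:L}, $|L|/3^d\to0$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Since $w\ge qN$, the last coordinate of an element of $\Theta$ is at most $r$.
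By~\eqref{e:q},
\[
|L|\le2+(r+1)\,|Z|\,(3^q+1)^N\le 2+2(r+1)\,\frac{|Z|}{3^r}\,3^d .
\]
We have $|V|\le C_1m^32^m$, $|U|\le C_13^m$ and $|A|=5^n+12n\,5^{n-1}$, with an
absolute constant $C_1$. Recall that $m=2n$ and $3^r=9^m9^n$. Then~\eqref{e:Z}
gives, with an absolute constant $C_2$,
\[
\frac{|Z|}{3^r}\le
C_2\,n\Bigl(\frac59\Bigr)^n+C_2\,n^3\Bigl(\frac23\Bigr)^{2n}\Bigl(\frac{17}9\Bigr)^n
=C_2\,n\Bigl(\frac59\Bigr)^n+C_2\,n^3\Bigl(\frac{68}{81}\Bigr)^n .
\]
As $r=6n$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:main}
There is $c<3$ such that for all large $d$ some unconditional lattice of rank
$d+1$ has at most $c^d$ elements and is Cohen--Macaulay over every field of
characteristic different from $2$.
\end{corollary}

\begin{proof}
For lattices $L',L''$ let $L'\diamond L''$ be
$(L'\setminus\hat0)\times(L''\setminus\hat0)$ with a new minimum. Under this
operation the numbers $\operatorname{rank}-1$ add and the numbers $|L|-1$
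multiply. It commutes with passing to fixed lattices, so it preserves
unconditional lattices. It preserves the Cohen--Macaulay property by
Lemma~\ref{l:basic}(ii), as in the last two paragraphs of the proof of
Proposition~\ref{p:CM}.

By Theorem~\ref{thm:count} we can fix a lattice $L$ as above, of rank $d_0+1$,
with $|L|-1<3^{d_0}$. Write $d=kd_0+j$ with $0\le j<d_0$. The $\diamond$-product
of $k$ copies of $L$ and $j$ face lattices of a segment has
$(|L|-1)^k3^j+1$ elements. Any $c$ with $(|L|-1)^{1/d_0}<c<3$ works.
\end{proof}

\section{Supports and Separating Mirrors}\label{s:supp}

In this section the field $\Bbbk$ is arbitrary.

\subsection{Missing supports}

\begin{theorem}\label{thm:supp}
For $J\subset[d]$ with $3\le|J|\le d-1$ there is an unconditional lattice of rank
$d+1$, Cohen--Macaulay over every field, with no element of support $J$.
\end{theorem}

\begin{proof}
For each $i\in[d]$ choose a decomposition $[d]\setminus\{i\}=A_i\sqcup B_i$ in
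which both parts meet $J$. This is possible because $|J|\ge3$. Let $Q_i$ consist
of the nonempty faces of the cube in $\bR^{A_i}$, with the nonempty proper faces
of the cross-polytope in $\bR^{B_i}$ placed above the whole cube.

Let $\Pi$ be the disjoint union of the posets $\{+\}\times Q_i$ and
$\{-\}\times Q_i$, $i\in[d]$, with a minimum adjoined. The group $G=(\bZ/2)^d$
acts on $\Pi$: the reflection $s_i$ exchanges the two copies of $Q_i$, and the
other reflections act on the coordinates of $Q_i$.

The poset $\Pi$ has meets, and its stabilizers are generated by reflections. For
every $I$, all maximal chains of $\Pi^I$ have length $d-|I|$. The support of an
element of $\{\pm\}\times Q_i$ lies in $A_i\cup\{i\}$ or in $B_i\cup\{i\}$, so it
is not $J$. Each open interval of $\Pi$ is a sphere of the top dimension or has a
cone point. Therefore $H^x(\{p\})$ is concentrated in degree $\rk p$ for all
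$x,p\in\Pi$.

Let $\Xi$ be the face poset, including the empty face, of the join of $d$ copies
of the discrete set $G$. The group $G$ acts freely on the nonempty faces. The
skeleta of this complex are Cohen--Macaulay, so $H^\sigma(\Xi_{\rk\le k})$ is
concentrated in degree $k$ for all $\sigma\in\Xi$ and $0\le k\le d$. Put
\[
K=\{(p,\sigma)\in\Pi\times\Xi\colon\rk p+\rk\sigma\le d\},\qquad
L=K\cup\{\hat1\},
\]
with the diagonal action of $G$.

Then $L$ is a graded lattice of rank $d+1$. Elements with $\sigma$ nonempty have
trivial stabilizer and support $[d]$. Hence $L_I=\Pi^I\cup\{\hat1\}$ for
$I\ne\emptyset$. So $L$ is unconditional and $J$ is not a support.

Intervals inside $K$ have homology only in the top degree, by
Lemma~\ref{l:basic}(ii). The ideal $K$ is stratified by the sets
$\{p\}\times\Xi_{\rk\le d-\rk p}$. For every $x\in K$, including the minimum,
$H^x$ of each stratum is concentrated in degree $d$. By
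Lemma~\ref{l:basic}(i) and~\eqref{e:links}, the intervals $(x,\hat1)$ also have
homology only in the top degree.
\end{proof}

\subsection{Lattices with separating mirrors}

\begin{theorem}\label{thm:sep}
Let $L$ be an unconditional lattice of rank $d+1$ with separating mirrors which
is Cohen--Macaulay over $\Bbbk$. Then all $L_I$ are Cohen--Macaulay over $\Bbbk$.
Consequently every nonempty subset of $[d]$ is a support, and $|L|\ge3^d+1$.
\end{theorem}

\begin{proof}
We use the standard folding argument for a reflection. The lattice $L_{\{i\}}$ is
again unconditional with separating mirrors, so by induction it is enough to
treat $I=\{i\}$.

Let $\Delta$ be the order complex of $L\setminus\{\hat0,\hat1\}$. Let
$\Delta^\pm$ consist of the chains in which all elements moved by $s_i$ have sign
$\pm$. Then $\Delta=\Delta^+\cup\Delta^-$, and $\Delta^0=\Delta^+\cap\Delta^-$ is
the order complex of the proper part of $L_{\{i\}}$. It is pure of codimension
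one in $\Delta$.

Fix a face of $\Delta^0$, possibly empty, and let $K,K^\pm,K^0$ be its links in
these complexes. Put $k=\dim K$. The map equal to the identity on $K^+$ and to
$s_i$ on $K^-$ retracts $K$ onto $K^+$. Since $\tH_j(K)=0$ for $j<k$, the same
holds for $K^+$, and by symmetry for $K^-$. The Mayer--Vietoris sequence gives
$\tH_j(K^0)=0$ for $j<k-1=\dim K^0$. Every open interval of $L_{\{i\}}$ is such a
link, so $L_{\{i\}}$ is Cohen--Macaulay.

The last assertion is Sanyal's result that all nonempty supports occur when all
$L_I$ are Cohen--Macaulay~\cite[Theorem 2.1 and the discussion after it]{Sa}.
\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol & Meaning & Reference\\
\midrule
$H^x(S)$ & homology of a convex set at a base point & Def.~\ref{d:local}\\
$\Th_d$ & thickening & Lemma~\ref{l:thick}\\
$\Lambda,E,D,M,O$ & building blocks & \S\ref{s:blocks}\\
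$Q,\Phi_a,\Phi_b$ & ideals of $D$ & \S\ref{s:blocks}\\
$\omega$ & weight of a fine stratum & \S\ref{s:blocks}\\
$T(y)$ & coordinates of $y$ equal to $\top$ & \eqref{e:T}\\
$B\subset V\subset U$ & ideals of $M^m$ & \eqref{e:VUB}\\
$\cL$ & ideal encoding the covering $\widetilde\Sigma$ & \eqref{e:L}\\
$o$ & base point: $\varnothing$ in each $O$, $*$ elsewhere & after \eqref{e:L}\\
$\cY,\cY_0,\cG,\cG_0,\Omega,w$ & data of the construction & \S\ref{s:constr}\\
$X,L$ & the lattice $L$ and its proper part $X$ & Def.~\ref{d:L}\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{BBCG}

\bibitem[BBCG]{BBCG} A.~Bahri, M.~Bendersky, F.~R.~Cohen, S.~Gitler,
\emph{Operations on polyhedral products and a new topological construction of
infinite families of toric manifolds}, Homology Homotopy Appl. 17 (2015).

\bibitem[Bj]{Bj} A.~Bj\"orner, \emph{Topological methods}, in: Handbook of
Combinatorics, Elsevier, 1995, 1819--1872.

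\bibitem[BW]{BW} A.~Bj\"orner, V.~Welker, \emph{Segre and Rees products of
posets, with ring-theoretic applications}, J. Pure Appl. Algebra 198 (2005),
43--55.

\bibitem[CP]{CP} G.~R.~Chambers, E.~Portnoy, \emph{A note on Kalai's $3^d$
conjecture}, arXiv preprint, 2022.

\bibitem[CL]{CL} D.~Cooper, D.~D.~Long, \emph{Free actions of finite groups on
rational homology 3-spheres}, Topology Appl. 101 (2000), 143--148.

\bibitem[Ka]{Ka} G.~Kalai, \emph{The number of faces of centrally-symmetric
polytopes}, Graphs Combin. 5 (1989), 389--391.

\bibitem[Sa]{Sa} R.~Sanyal, \emph{Unconditional lattices}, arXiv:2612.45590.

\bibitem[SW]{SW} R.~Sanyal, M.~Winter, \emph{Kalai's $3^d$ conjecture for
unconditional and locally anti-blocking polytopes}, Proc. Amer. Math. Soc. 153
(2025).

\bibitem[Se]{Se} J.-P.~Serre, \emph{Groupes d'homotopie et classes de groupes
ab\'eliens}, Ann. of Math. 58 (1953), 258--294.

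\bibitem[St]{St} R.~P.~Stanley, \emph{On the number of faces of
centrally-symmetric simplicial polytopes}, Graphs Combin. 3 (1987), 55--66.

\end{thebibliography}
\end{document}
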